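\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\bf Short proofs of the limit theorems for favorite sites of
transient random walk on $\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\quad
In this paper, we give short, self-contained proofs of the four theorems of
Hu, Song, Zhou and Zhou on the set $\cK(n)$ of favorite sites of a random walk
on $\mathbb{Z}$ with positive drift. Two of them concern cardinality:
$\#\cK(n)$ takes every positive integer value infinitely often, and
$\limsup_n\#\cK(n)/\log\log n=-1/\log\gamma$, where $\gamma$ is the escape
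probability. We obtain these for every walk that tends to $+\infty$ and has
some negative steps, with no moment assumption. The other two give the upper
limit of the favorite sites and an integral test for their lower limit. We
obtain these under the original first moment assumption, without regeneration
times.

\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be i.i.d.\ random variables with values in $\mathbb{Z}$,
and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. The local times, the maximal local
time and the set of favorite sites at time $n$ are
\begin{gather*}
\xi(z,n):=\#\{0\le k\le n:S_k=z\},\qquad
\xi^*(n):=\max_{z\in\mathbb{Z}}\xi(z,n),\\
\cK(n):=\{z\in\mathbb{Z}:\xi(z,n)=\xi^*(n)\}.
\end{gather*}
Write $\tau_z:=\inf\{n\ge1:S_n=z\}$ and $\gamma:=\bP(\tau_0=\infty)$.

The question of how large $\#\cK(n)$ can be goes back to Erd\H{o}s and
R\'ev\'esz \cite{ER1984}. For simple symmetric random walk on $\mathbb{Z}^d$,
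its upper limit is $3$ when $d=1$, by T\'oth \cite{T2001} and Ding and Shen
\cite{DS2018}, and also when $d=2$, by Hao et al.\ \cite{HLOZ}. For $d\ge3$,
Erd\H{o}s and R\'ev\'esz \cite{ER1991} showed that every value recurs, and Hao
et al.\ \cite{HLOZ} found the sharp $\log\log n$ law. Zhou et al.\ \cite{ZHS}
carried the last two results over to asymmetric simple random walk on
$\mathbb{Z}$.

As for the position of the favorite sites, Bass and Griffin \cite{BG1985}
discovered that it is transient for simple symmetric random walk on
$\mathbb{Z}$. The rate was sharpened by Lifshits and Shi \cite{LS2004} and Bass
\cite{B2023}. Bertoin and Marsalle \cite{BM1998} treated Brownian motion with
drift.

Recently Hu, Song, Zhou and Zhou \cite{HSZZ} answered both questions for general
walks on $\mathbb{Z}$ with positive drift. Our aim is to prove their results
more simply. Our standing assumption is
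\begin{equation}\label{eq:H}
S_n\to+\infty\ \text{ a.s.}\qquad\text{and}\qquad \bP(X_1<0)>0 .
\end{equation}
It holds in the setting of \cite{HSZZ}, where $\bE|X_1|<\infty$, $\bE[X_1]>0$
and $\bP(X_1<0)>0$. Under \eqref{eq:H} the walk is transient, so $\gamma>0$.
Moreover, there are integers $u,v\ge1$ such that the steps $u$ and $-v$ both
have positive probability. Since $v$ steps $u$ and $u$ steps $-v$ form a closed
path, $\gamma<1$.

The theorems below are numbered as in \cite{HSZZ}. There, Theorem \ref{thm:1}
assumes a finite mean and Theorem \ref{thm:2} assumes $\bE[X_1^2]<\infty$. We
need neither assumption.

\begin{thm}\label{thm:1}
Almost surely, for each integer $k\ge1$ there are infinitely many $n$ with
$\#\cK(n)=k$.
\end{thm}

\begin{thm}\label{thm:2}
Almost surely,
$$
\limsup_{n\to\infty}\frac{\#\cK(n)}{\log\log n}=-\frac1{\log\gamma}.
$$
\end{thm}

\begin{thm}\label{thm:3}
Suppose that $\bE|X_1|<\infty$ and $\mu:=\bE[X_1]>0$. Almost surely, for every
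choice of $F_n\in\cK(n)$,
$$
\limsup_{n\to\infty}\frac{F_n}{\mu n}=1 .
$$
\end{thm}

\begin{thm}\label{thm:4}
Suppose that $\bE|X_1|<\infty$ and $\mu:=\bE[X_1]>0$, and let
$a:\mathbb{N}\to(0,\infty)$ be non-decreasing. Almost surely, for every choice
of $F_n\in\cK(n)$,
$$
\liminf_{n\to\infty}\frac{a(n)}{n}F_n=
\begin{cases}
0&\text{if }\ \sum_{n\ge2}\frac1{n\,a(n)}=\infty,\\[1ex]
\infty&\text{if }\ \sum_{n\ge2}\frac1{n\,a(n)}<\infty.
\end{cases}
$$
In particular, $\liminf_n(\log n)^\kappa F_n/n$ is $0$ for $0<\kappa\le1$ and
$\infty$ for $\kappa>1$.
\end{thm}

All four proofs use the time $T_m$ at which the maximal local time reaches $m$.
Its size is controlled by one elementary restart inequality, \eqref{eq:restart}
below.

In \cite{HSZZ}, Theorem \ref{thm:2} is proved by separating thick points
\emph{in time}, by a gap of order $(\log n)^2$. This takes a spectral two-point
estimate that is uniform over all pairs of sites. It also produces error terms,
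which are summed with the help of the second moment. We separate favorite sites
\emph{in space}, by a fixed distance $R$, and let $R$ grow only at the end. No
uniformity is then required and no error terms arise. Theorem \ref{thm:1} is a
corollary.

Theorems \ref{thm:3} and \ref{thm:4} are proved in \cite{HSZZ} by constructing
i.i.d.\ regeneration blocks and studying the index of the best block. The
integral test also uses a second moment argument and a tail zero-one law. Here
Theorem \ref{thm:3} follows by looking at the times $T_m$. The convergent half
of Theorem \ref{thm:4} is a tail bound for $T_{m+1}/T_m$. The divergent half is
a union bound over deterministic time intervals, followed by the Borel--Cantelli
lemma for independent events.

Several ideas are borrowed, although we prove everything we use. The scheme for
Theorem \ref{thm:2} is that of Hao et al.\ \cite{HLOZ}: index by the maximal
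local time, exclude close pairs, and restart the walk at each new favorite site.
Keeping the walk above the newest favorite site is a device of \cite{ZHS,HSZZ},
which we relax by the margin $R$. Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR}
showed, for symmetric walks in $d\ge3$, that heavily visited points have no
heavily visited neighbors (see also \cite{CFRRS}). We use their method of
exponential moments over excursions. The strict inequality in \eqref{eq:mean},
with its proof by a one-sided loop, comes from the proof of
\cite[Lemma 2.3]{HSZZ}. Raising the maximal local time by a short loop, as in
\eqref{eq:loop}, is the idea behind \cite[Lemma 3.5]{HSZZ}. Lemma
\ref{lem:T}(iii) is a crude form of the law of Erd\H{o}s and Taylor
\cite{ET1960}.

Besides the strong Markov property, the strong law of large numbers and the
usual Borel--Cantelli lemmas, we use two textbook theorems of L\'evy
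\cite[Theorems 4.3.4 and 4.6.9]{D2019}. Let $(\mathcal{G}_m)$ be a filtration.
\begin{itemize}
\item[(L1)] If $E_m\in\mathcal{G}_{m+1}$ and
$\sum_m\bP(E_m\mid\mathcal{G}_m)=\infty$ a.s., then a.s.\ infinitely many $E_m$
occur.
\item[(L2)] If $E\in\sigma(\bigcup_m\mathcal{G}_m)$, then
$\bP(E\mid\mathcal{G}_m)\to\mathbf{1}_E$ a.s.
\end{itemize}
We write $(\cF_n)$ for the natural filtration of the walk, and
$$
q:=1-\gamma\in(0,1),\qquad q_\ell:=\bP(\tau_0\le\ell),
$$
so that $q_\ell\uparrow q$. The letter $C$ stands for a finite constant, not
always the same one.

Section 2 treats the number of favorite sites and Section 3 their position. In
each section, the lemmas are proved in the last subsection.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

For $m\ge1$, let
$$
T_m:=\inf\{n\ge0:\xi^*(n)=m\},\qquad h_m:=\bE[T_m].
$$
Thus $T_1=0$ and $T_m\ge m-1$. If $\sigma$ is a finite stopping time, the
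\emph{walk restarted at $\sigma$} is $(S_{\sigma+n}-S_\sigma)_{n\ge0}$. It is a
copy of the walk, independent of $\cF_\sigma$. Let $T_m(\sigma)$ be the time
$T_m$ of this copy. Forgetting the visits before $\sigma$ can only lower local
times, so
\begin{equation}\label{eq:sub}
T_m\le\sigma+T_m(\sigma).
\end{equation}
A return to $S_{T_m}$ gives that site its $(m+1)$th visit, so
\begin{equation}\label{eq:loop}
\bP(T_{m+1}\le T_m+\ell\mid\cF_{T_m})\ge q_\ell
\quad\text{on }\{T_m<\infty\}.
\end{equation}

We need two lemmas, which are proved in Section \ref{sec:lemmas}. The first
shows in particular that every $T_m$ is finite a.s.

\begin{lem}\label{lem:T}
{\rm(i)} If $q_\ell>0$, there is $C=C(\ell)$ such that $h_m\le Cq_\ell^{-m}$ and
$h_{m+1}\le Ch_m$ for all $m\ge2$.

{\rm(ii)} $\bP(T_m\le t)\le t/h_m$ for all $m\ge2$ and all real $t\ge0$.

{\rm(iii)} There are constants $r_1,r_2>1$ such that, almost surely,
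$r_1^m\le T_m\le r_2^m$ for all large $m$.
\end{lem}

\begin{lem}\label{lem:sep}
Let $R\ge1$. Almost surely, for all large $n$, any two distinct elements of
$\cK(n)$ are at distance greater than $R$.
\end{lem}

The favorite sites evolve as follows. At time $T_m$, the only one is $S_{T_m}$.
During $[T_m,T_{m+1})$, a site joins $\cK(n)$ when it receives its $m$th visit,
and no site leaves. At time $T_{m+1}$, one of these sites is visited again. Put
$$
G_m:=\#\cK(T_{m+1}-1).
$$
Then $\#\cK(n)$ runs through the values $1,2,\ldots,G_m$ as $n$ runs through
$[T_m,T_{m+1})$.

\subsection{Proof of Theorem \ref{thm:2}}

By Lemma \ref{lem:T}(iii), almost surely $\log\log n=\log m+O(1)$ as
$m\to\infty$, uniformly in $n\in[T_m,T_{m+1})$. So we have to show that
\begin{equation}\label{eq:G}
\limsup_{m\to\infty}\frac{G_m}{\log m}=\theta:=-\frac1{\log\gamma}
\quad\text{a.s.}
\end{equation}

Fix $m\ge2$, which we omit from the notation. For $j\ge1$, let $\sigma_j$ be the
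minimum of $T_{m+1}$ and the $j$th time $n$ at which $\xi(S_n,n)=m$, and let
$L_j:=S_{\sigma_j}$. The $\sigma_j$ are stopping times. With $g=G_m$, we have
$T_m=\sigma_1<\cdots<\sigma_{g+1}=T_{m+1}$ and
\begin{equation}\label{eq:L}
L_{g+1}\in\{L_1,\ldots,L_g\}=\cK(T_{m+1}-1).
\end{equation}
Given $R\ge1$, consider the following events in $\cF_{\sigma_{j+1}}$:
\begin{gather*}
A_j:=\{S_n\ne L_j\text{ for all }\sigma_j<n\le\sigma_{j+1}\},\\
U_j:=A_j\cap\{|L_{j+1}-L_j|>R\},\qquad
D_j:=A_j\cap\{L_{j+1}\ge L_j-R\}.
\end{gather*}
Restarting the walk at $\sigma_j$ gives
\begin{align}
\bP(U_j\mid\cF_{\sigma_j})&\le\gamma_R^+
:=\bP\Big(\sup_{n<\tau_0}|S_n|>R\Big),\label{eq:U}\\
\bP(D_j\mid\cF_{\sigma_j})&\ge\gamma_R^-
:=\bP\Big(\tau_0=\infty,\ \inf_{n\ge0}S_n\ge-R\Big).\label{eq:D}
\end{align}
Since $S_n\to+\infty$, both $\gamma_R^+$ and $\gamma_R^-$ tend to $\gamma$ as
$R\to\infty$. For $c>0$, put $k=k(m):=\lceil c\log m\rceil$.

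\medskip
\noindent\emph{Upper bound.}
Let $c>\theta$, and choose $R$ with $c\log\gamma_R^+<-1$. By \eqref{eq:U} and
successive conditioning,
$$
\bP(U_1\cap\cdots\cap U_k)\le(\gamma_R^+)^k\le m^{c\log\gamma_R^+},
$$
which is summable in $m$. So a.s.\ $U_1\cap\cdots\cap U_k$ fails for all large
$m$.

If $G_m>k$, then $L_1,\ldots,L_{k+1}$ are distinct elements of
$\cK(T_{m+1}-1)$, and no site has received an $(m+1)$th visit by time
$\sigma_{k+1}$. For large $m$, Lemma \ref{lem:sep} shows that this forces
$U_1\cap\cdots\cap U_k$. Hence a.s.\ $G_m\le k(m)$ for all large $m$.

\medskip
\noindent\emph{Lower bound.}
Let $0<c<\theta$, and choose $R$ with $c\log\gamma_R^-\ge-1$. The event
$E_m:=D_1\cap\cdots\cap D_k$ belongs to $\cF_{T_{m+1}}$, and by \eqref{eq:D},
$$
\bP(E_m\mid\cF_{T_m})\ge(\gamma_R^-)^k\ge\gamma_R^-/m .
$$
By (L1), a.s.\ infinitely many $E_m$ occur.

Suppose that $E_m$ occurs, that $m$ is so large that the conclusion of Lemma
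\ref{lem:sep} holds at time $T_{m+1}-1$, and that $g=G_m\le k$. For $j<g$, we
have both $L_{j+1}\ge L_j-R$ and $|L_{j+1}-L_j|>R$, so $L_{j+1}>L_j+R$. Thus
$L_1,\ldots,L_{g-1}$ are all smaller than $L_g-R$. But $D_g$ gives
$L_{g+1}\ge L_g-R$ and $L_{g+1}\ne L_g$, contradicting \eqref{eq:L}. Hence a.s.\
$G_m>k(m)$ for infinitely many $m$.

Letting $c\to\theta$ from both sides proves \eqref{eq:G}. \qed

\subsection{Proof of Theorem \ref{thm:1}}

By \eqref{eq:G}, almost surely, for each $k\ge1$ there are infinitely many $m$
with $G_m\ge k$. For each such $m$, some $n\in[T_m,T_{m+1})$ has $\#\cK(n)=k$.
\qed

\subsection{Proofs of Lemmas \ref{lem:T} and \ref{lem:sep}}\label{sec:lemmas}

\begin{proof}[\bf Proof of Lemma \ref{lem:T}]
Let $\sigma$ be a stopping time of finite mean, and let $N\ge1$. By
\eqref{eq:sub},
$$
\min\{T_m,N\}\le\sigma+\mathbf{1}_{\{T_m>\sigma\}}\min\{T_m(\sigma),N\}.
$$
The two factors of the last term are independent. Taking expectations,
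rearranging and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:restart}
h_m\le\frac{\bE[\sigma]}{\bP(T_m\le\sigma)}
\qquad\text{whenever }\bP(T_m\le\sigma)>0 .
\end{equation}

(i) Starting from $h_1=0$, apply \eqref{eq:restart} inductively, with $m+1$ in
place of $m$ and $\sigma=T_m+\ell$. By \eqref{eq:loop},
$$
h_{m+1}\le(h_m+\ell)/q_\ell .
$$
Both claims follow, because $q_\ell<1$ and $h_m\ge1$ for $m\ge2$.

(ii) Take $\sigma=\lfloor t\rfloor$ in \eqref{eq:restart}.

(iii) Fix $\ell$ with $q_\ell>0$ and put $r_2:=2/q_\ell$. By (i) and Markov's
inequality, $\bP(T_m>r_2^m)\le C2^{-m}$. If $T_m\le t$, then for some $i\le t$
the walk returns $m-1$ times to $S_i$ after time $i$. Hence
$\bP(T_m\le t)\le(t+1)q^{m-1}$, which is summable in $m$ for $t=r_1^m$ with
$r_1:=q^{-1/2}$. Now apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:sep}]
Fix $z\ne0$. The constants in this proof may depend on $z$.

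\medskip
\noindent\emph{Step 1: a finite excursion from $0$ visits $z$ less than once on
average.}
Let $V:=\#\{0\le n<\tau_0:S_n=z\}$. Reversing the order of $X_1,\ldots,X_n$
shows that $\bP(S_n=z,\ \tau_0>n)=\bP(\tau_z=n)$. Therefore, by the Markov
property,
\begin{equation}\label{eq:mean}
\begin{aligned}
\bE[V;\tau_0<\infty]
&=\sum_{n\ge1}\bP(\tau_z=n)\,\bP(\tau_{-z}<\infty)\\
&=\bP(\text{the walk visits $z$ and later visits $0$})<q .
\end{aligned}
\end{equation}
To see the inequality, note first that the last event is contained in
$\{\tau_0<\infty\}$. The closed path made of $v$ steps $u$ and $u$ steps $-v$
can be ordered so as to avoid $z$: put the negative steps first if $z>0$, and
last if $z<0$. With positive probability, the walk follows this path and then
never returns to $0$. In that case $\tau_0<\infty$, but no visit to $z$ is
followed by a visit to $0$.

\medskip
\noindent\emph{Step 2: the cost of a tie.}
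Since $\bP(V\ge j)\le q^{j-1}$ for $j\ge1$, we have $\bE[s^V]<\infty$ for
$0<s<1/q$. So $\varphi(s):=\bE[s^{V-1};\tau_0<\infty]$ is differentiable on
$(0,1/q)$. It satisfies $\varphi(1)=q$ and, by \eqref{eq:mean}, $\varphi'(1)<0$.
Fix $s\in(1,1/q)$ with $\rho:=\varphi(s)<q$, and let
$$
W_m:=\{\xi(0,n)=\xi(z,n)=m\text{ for some }n\}.
$$
Let $V_i$ be the number of visits to $z$ in the $i$th excursion from $0$. On
$W_m$, the first $m-1$ excursions are finite and $V_1+\cdots+V_m\ge m$, so that
$\prod_{i=1}^m s^{V_i-1}\ge1$. By the strong Markov property,
$$
\bP(W_m)\le\rho^{m-1}\bE[s^{V-1}]=C\rho^m .
$$

\noindent\emph{Step 3: a union bound.}
Let $Y_m(z)$ be the event that, for some $0\le i<T_{m+1}$, the walk restarted at
$i$ satisfies $W_m$. Choose $\ell$ with $q_\ell>\rho$. Since
$\{T_{m+1}>i\}\in\cF_i$, Lemma \ref{lem:T}(i) gives
$$
\bP(Y_m(z))\le\sum_{i\ge0}\bP(T_{m+1}>i)\,\bP(W_m)
=h_{m+1}\bP(W_m)\le C(\rho/q_\ell)^m .
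$$
Hence a.s., for all large $m$, none of the finitely many events $Y_m(z)$ with
$0<|z|\le R$ occurs.

Finally, let $x\ne y$ belong to $\cK(n)$, where $T_m\le n<T_{m+1}$, and suppose
that $x$ was visited before $y$. Taking for $i$ the time of the first visit to
$x$, we see that $Y_m(y-x)$ occurs. So $|y-x|>R$ if $n$ is large.
\end{proof}

\section{Proofs of Theorems \ref{thm:3} and \ref{thm:4}}

In this section, $\bE|X_1|<\infty$ and $\mu>0$. The strong law of large numbers
gives
\begin{equation}\label{eq:lln}
\max_{0\le j\le n}|S_j-\mu j|=o(n)\quad\text{a.s.}
\end{equation}
None of the null sets below depends on the choice of $F_n\in\cK(n)$.

\subsection{Proof of Theorem \ref{thm:3}}

By \eqref{eq:lln}, $F_n\le\max_{j\le n}S_j=\mu n+o(n)$. Along the times $n=T_m$,
we have $F_n=S_n=\mu n+o(n)$. \qed

\subsection{Proof of Theorem \ref{thm:4}}

Call the time interval $[i,i+n]$ \emph{irregular} if
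$$
\max_{0\le j\le n}|S_{i+j}-S_i-\mu j|\ge\mu n/4 .
$$
Let $\delta_n$ be the probability of this event, which does not depend on $i$.
Fix $\ell$ with $q_\ell>0$. The divergent case rests on the following lemma,
proved in Section \ref{sec:level}.

\begin{lem}\label{lem:level}
For all integers $n\ge\ell$ and $b\ge1$, there is an integer $m\ge2$ such that
$$
\bP(T_m>bn)\ge\frac12\qquad\text{and}\qquad
\bP(T_m\le3n)+\delta_n\ge\frac{q_\ell}{2b}.
$$
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:4}]
Put $a(x):=a(\lfloor x\rfloor)$ for real $x\ge1$. Comparison with
$\int_1^\infty dx/(xa(x))$ shows that, for every $r>1$,
\begin{equation}\label{eq:cond}
\sum_{n\ge2}\frac1{n\,a(n)}<\infty\quad\Longleftrightarrow\quad
\sum_{k\ge1}\frac1{a(r^k)}<\infty .
\end{equation}
If $T_m\le n<T_{m+1}$, every element of $\cK(n)$ is visited during $[T_m,n]$. So
by \eqref{eq:lln}, almost surely, for all large $m$,
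\begin{equation}\label{eq:low}
F_n\ge\mu T_m/2\qquad\text{for }T_m\le n<T_{m+1}.
\end{equation}
In particular, the lower limit in the theorem is non-negative. Fix
$\varepsilon>0$.

\medskip
\noindent\emph{The convergent case.}
Let $m\ge2$ and $b>0$. By \eqref{eq:sub}, $T_{m+1}\le T_m+T'$, where
$T':=T_{m+1}(T_m)$ is independent of $T_m$ and has mean $h_{m+1}$. Conditioning
on $T'$ and using parts (ii) and (i) of Lemma \ref{lem:T}, we get
$$
\bP\big(T_{m+1}\ge(1+b)T_m\big)\le\bP(T_m\le T'/b)
\le\frac{h_{m+1}}{b\,h_m}\le\frac Cb .
$$
For $b=\varepsilon a(r_1^m)$, this is summable in $m$ by \eqref{eq:cond}.
Moreover, $a(x)\to\infty$, and $r_1^m\le T_m$ eventually by Lemma
\ref{lem:T}(iii). Hence a.s., for all large $m$,
$$
T_{m+1}\le\big(1+\varepsilon a(r_1^m)\big)T_m\le2\varepsilon\,a(T_m)\,T_m .
$$
Together with \eqref{eq:low}, this gives, for $T_m\le n<T_{m+1}$,
$$
\frac{a(n)}{n}F_n\ge\frac{\mu\,a(T_m)\,T_m}{2T_{m+1}}
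\ge\frac{\mu}{4\varepsilon}.
$$
Letting $\varepsilon\to0$ along a sequence shows that the lower limit is
$\infty$ a.s.

\medskip
\noindent\emph{The divergent case.}
Put
$$
n_k:=4^k,\qquad b_k:=\lceil a(16^k)/\varepsilon\rceil,\qquad
N_k:=(4+b_k)n_k .
$$
By \eqref{eq:cond}, $\sum_k1/b_k=\infty$. The terms with $b_k>2^k$ have a finite
sum, so the series still diverges over
$$
I:=\{k\ge2:\ n_k\ge\ell,\ b_k\le2^k\}.
$$
From now on, $k$ ranges over $I$. Then $N_k\le16^k$, and so
\begin{equation}\label{eq:aN}
\frac{a(N_k)}{N_k}\le\frac{\varepsilon b_k}{N_k}\le\frac{\varepsilon}{n_k}.
\end{equation}
Let $m_k$ be given by Lemma \ref{lem:level} with $n=n_k$ and $b=b_k$, and define
\begin{align*}
B_k&:=\{[n_k,2n_k]\text{ is irregular}\},\\
H_k&:=\{\text{some site is visited at least $m_k$ times during }[n_k,4n_k]\},\\
Q_k&:=\{\text{every site is visited fewer than $m_k$ times during }[4n_k,N_k]\}.
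\end{align*}

The event $H_k\cup B_k$ depends only on the $X_i$ with $n_k<i\le n_{k+1}$, so
these events are independent. By Lemma \ref{lem:level},
$\bP(H_k\cup B_k)\ge q_\ell/(4b_k)$. Hence a.s.\ infinitely many of them occur.
By \eqref{eq:lln}, only finitely many $B_k$ occur. So a.s.\ infinitely many
$H_k$ occur.

Next, $H_k\in\cF_{4n_k}$, while $Q_k$ is independent of $\cF_{4n_k}$ and has
probability $\bP(T_{m_k}>b_kn_k)\ge1/2$. Thus, with
$\Gamma_K:=\bigcup_{k\ge K}(H_k\cap Q_k)$,
$$
\bP(\Gamma_K\mid\cF_{4n_k})\ge\tfrac12\mathbf{1}_{H_k}\qquad\text{for }k\ge K.
$$
Letting $k\to\infty$ and using (L2), we find that $\bP(\Gamma_K)=1$ for every
$K$. So a.s.\ $H_k\cap Q_k$ occurs for infinitely many $k$.

On $H_k\cap Q_k$, we have $\xi^*(N_k)\ge m_k$, while a site not visited by time
$4n_k$ has local time less than $m_k$ at time $N_k$. Hence every element of
$\cK(N_k)$ was visited by time $4n_k$. If $k$ is large, \eqref{eq:lln} gives
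$F_{N_k}\le5\mu n_k$, and then \eqref{eq:aN} gives
$$
\frac{a(N_k)}{N_k}F_{N_k}\le5\mu\varepsilon .
$$
Letting $\varepsilon\to0$ along a sequence shows that the lower limit is $0$
a.s.

The last assertion of the theorem is the case $a(n)=(\log\max\{n,2\})^\kappa$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:level}}\label{sec:level}

Let $m$ be the least positive integer with $\bP(T_m>bn)\ge1/2$. It exists
because $T_m\ge m-1$, and $m\ge2$ because $T_1=0$.

Divide $[0,bn]$ into the intervals $J_i:=[in,(i+1)n]$, $0\le i<b$, and suppose
that none of them is irregular. If $s\in J_i$ and $t\in J_j$ with $j\ge i+2$,
then
\begin{align*}
S_t-S_s&=(S_{(i+1)n}-S_s)+(S_{jn}-S_{(i+1)n})+(S_t-S_{jn})\\
&>-\frac{\mu n}2+\frac{3\mu n}4-\frac{\mu n}4=0 .
\end{align*}
So all the visits to any given site during $[0,bn]$ fall in a single interval
$[in,(i+2)n]$ with $0\le i<b$. The minimality of $m$ and a union bound now give
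$$
\frac12<\bP(T_{m-1}\le bn)\le b\,\big(\bP(T_{m-1}\le2n)+\delta_n\big).
$$
Since $n\ge\ell$, \eqref{eq:loop} gives
$\bP(T_m\le3n)\ge q_\ell\,\bP(T_{m-1}\le2n)$. As $q_\ell\le1$, the lemma
follows. \qed

\begin{thebibliography}{99}

\bibitem{B2023}
Bass, R. F., The rate of escape of the most visited site of Brownian motion.
\textit{Electron. J. Probab.} \textbf{28}(2023), no.~20, 1--12.

\bibitem{BG1985}
Bass, R. F., Griffin, P. S., The most visited site of Brownian motion and simple
random walk. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{70}(1985), 417--436.

\bibitem{BM1998}
Bertoin, J., Marsalle, L., Point le plus visit\'e par un mouvement brownien avec
d\'erive. \textit{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.
\textbf{1686}, Springer, 1998, 397--411.

\bibitem{CFR}
Cs\'aki, E., F\"oldes, A., R\'ev\'esz, P., On the behavior of random walk around
heavy points. arXiv:math/0605221, 2006.

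\bibitem{CFRRS}
Cs\'aki, E., F\"oldes, A., R\'ev\'esz, P., Rosen, J., Shi, Z., Frequently
visited sets for random walks. \textit{Stochastic Process. Appl.}
\textbf{115}(2005), 1503--1517.

\bibitem{DS2018}
Ding, J., Shen, J., Three favorite sites occurs infinitely often for
one-dimensional simple random walk. \textit{Ann. Probab.} \textbf{46}(2018),
2545--2561.

\bibitem{D2019}
Durrett, R., \textit{Probability: Theory and Examples}, 5th ed. Cambridge
University Press, 2019.

\bibitem{ER1984}
Erd\H{o}s, P., R\'ev\'esz, P., On the favourite points of a random walk.
\textit{Mathematical Structures--Computational Mathematics--Mathematical
Modelling} \textbf{2}(1984), 152--157.

\bibitem{ER1991}
Erd\H{o}s, P., R\'ev\'esz, P., Three problems on the random walk in
$\mathbb{Z}^d$. \textit{Studia Sci. Math. Hungar.} \textbf{26}(1991), 309--320.

\bibitem{ET1960}
Erd\H{o}s, P., Taylor, S. J., Some problems concerning the structure of random
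walk paths. \textit{Acta Math. Acad. Sci. Hungar.} \textbf{11}(1960), 137--162.

\bibitem{HLOZ}
Hao, C., Li, X., Okada, I., Zheng, Y., Favorite sites for simple random walk in
two and more dimensions. \textit{Probab. Theory Relat. Fields}
\textbf{195}(2026), 1765--1822. arXiv:2409.00995.

\bibitem{HSZZ}
Hu, Z., Song, R., Zhou, G., Zhou, Q., Favorite sites of one-dimensional
transient random walk. arXiv preprint, October 2026.

\bibitem{LS2004}
Lifshits, M. A., Shi, Z., The escape rate of favorite sites of simple random
walk and Brownian motion. \textit{Ann. Probab.} \textbf{32}(2004), 129--152.

\bibitem{T2001}
T\'oth, B., No more than three favorite sites for simple random walk.
\textit{Ann. Probab.} \textbf{29}(2001), 484--503.

\bibitem{ZHS}
Zhou, G., Hu, Z., Song, R., Favorite sites of one-dimensional asymmetric simple
random walk. arXiv:2511.02316, 2025.

\end{thebibliography}
\end{document}
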